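\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{N_{\mathrm{blue}}}

\title{Ramsey numbers of trees with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an $n$-vertex tree with bipartition classes of sizes $t_1\ge t_2$. We prove that Burr's formula $R(T)=\max\{2t_1,t_1+2t_2\}-1$ holds up to an error of $o(n)$ whenever $\Delta(T)\le n/3$. The constant $1/3$ is best possible. We also prove, with no degree condition, that if $t_1\le 2t_2$ then the double star asymptotically has the largest Ramsey number among all trees with these class sizes. Combined with known bounds for double stars, this shows that Burr's formula is asymptotically correct for every tree with $t_1\le1.699t_2$, and is within $5.4\%$ of the truth for every large tree.
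\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $H$, the Ramsey number $R(H)$ is the least $N$ for which a monochromatic copy of $H$ appears in each red/blue colouring of the edges of $K_N$. Trees form one of the few large families for which precise answers can be expected. Gerencs\'er and Gy\'arf\'as~\cite{GG} found in 1967 that the $n$-vertex path has Ramsey number $\lfloor 3n/2\rfloor-1$, and Harary~\cite{Ha} found in 1972 that the $n$-vertex star has Ramsey number $2n-2$ or $2n-3$, according to parity. No $n$-vertex tree has Ramsey number above $2n-2$. Zhao~\cite{Zh} proved this for large $n$, and it follows for all $n$ from the recently proved Erd\H os--S\'os conjecture (see~\cite{RS}).

The difference between paths and stars comes from their bipartitions. Throughout, $T$ is an $n$-vertex tree with bipartition classes $V_1$ and $V_2$ of sizes $t_1\ge t_2$. Two blue cliques joined completely in red contain no monochromatic $T$ if their sizes are $n-1$ and $t_2-1$, or if both have size $t_1-1$. Hence
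\[
R(T)\ge R_B(T):=\max\{2t_1,t_1+2t_2\}-1,
\]
and in 1974 Burr~\cite{Bu} conjectured that equality holds. The first counterexamples, due to Grossman, Harary and Klawe~\cite{GHK}, exceed $R_B(T)$ by one. They are \emph{double stars} $S_{t_1,t_2}$, in which two adjacent vertices carry $t_1-1$ and $t_2-1$ leaves. In 2016, Norin, Sun and Zhao~\cite{NSZ} showed that $R(S_{2t,t})\ge(4.2-o(1))t$, which is $5\%$ above Burr's value. They asked whether this is tight and, more generally, whether the same value is an upper bound for every tree with $t_1=2t_2$.

Positive results have mostly required small degrees. Haxell, \L uczak and Tingley~\cite{HLT} proved in 2002 that $R(T)=R_B(T)+o(n)$ if $\Delta(T)=o(n)$. Answering a question of Stein~\cite{St}, Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} proved in 2025 that $R(T)=R_B(T)$ if $\Delta(T)\le cn$, for a very small absolute constant $c>0$. Das, Reed and Skokan~\cite{DRS} then took up the question of how large the degrees may be. For very unbalanced trees, with $t_1\ge500t_2$, they proved that $R(T)=R_B(T)$ if $\Delta(T)\le t_1-t_2$. In the other direction, they showed that Burr's formula can fail, even asymptotically, when $\Delta(T)$ is slightly larger than $n/3$.

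Our first result shows that $n/3$ is the asymptotic threshold. Only the degrees in the smaller class matter, and we write $\Delta_2(T)$ for the largest degree of a vertex in $V_2$.

\begin{theorem}\label{thm:degree}
For each $\eps>0$ and all sufficiently large $n$, every $n$-vertex tree $T$ with bipartition classes of sizes $t_1\ge t_2$ satisfies
\[
R(T)\le\max\{2t_1,\ t_1+2t_2,\ n+\Delta_2(T)\}+\eps n.
\]
In particular, $R(T)=R_B(T)+o(n)$ if $\Delta(T)\le\max\{t_2,t_1-t_2\}$, and hence if $\Delta(T)\le n/3$.
\end{theorem}

By \cite[Proposition~2.2]{DRS}, if $t_1\ge2t_2$, $t_2\ge\eps n$ and $n$ is large, then some tree with these class sizes has $\Delta(T)\le t_1-t_2+\eps n$ and $R(T)\ge R_B(T)+\Omega(\eps^3n)$. So the degree condition in Theorem~\ref{thm:degree} is sharp for every fixed ratio $t_1/t_2\ge2$. Taking $t_1=2t_2$ shows that $1/3$ cannot be increased.

Our second result has no degree condition.

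\begin{theorem}\label{thm:star}
For each $\eps>0$ and all sufficiently large $n$, every $n$-vertex tree $T$ with bipartition classes of sizes $t_2\le t_1\le2t_2$ satisfies $R(T)\le R(S_{t_1,t_2})+\eps n$.
\end{theorem}

Thus the two questions of Norin, Sun and Zhao are equivalent. Some restriction on $t_1/t_2$ is necessary, since for each fixed ratio $t_1/t_2\ge3$ the trees in~\cite{DRS} beat the double star by a linear amount. Theorem~\ref{thm:star} transfers the upper bounds for double stars in~\cite{NSZ}, which were obtained with flag algebras, to all trees.

\begin{corollary}\label{cor:all}
Every tree $T$ with $t_1\le1.699t_2$ satisfies $R(T)=R_B(T)+o(n)$. Every sufficiently large tree $T$ satisfies $R_B(T)\le R(T)\le1.054\,R_B(T)$.
\end{corollary}

The double stars of~\cite{NSZ} show that $1.699$ cannot be raised above $1.75$, and that $1.054$ cannot be lowered below $1.05$. For comparison, the bound $2n-2$ gives the factor $3/2$. Our results are asymptotic, so they do not imply the exact theorems of~\cite{DRS,MPY}. We leave open whether $R(T)=R_B(T)$ for all large trees with $\Delta(T)\le(1/3-\eps)n$.

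As in \cite{HLT,MPY}, and in the work of Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} on the Erd\H os--S\'os conjecture, we use the regularity lemma to turn the embedding into a fractional packing problem. Vertices of linear degree compete for space in overlapping neighbourhoods, so our reduction has to keep track of these overlaps. We then work mostly with the dual of the packing problem. If a colour does not contain the tree, then there are prices on the vertices under which every way of mapping the tree into that colour is too expensive. The level sets of the prices give complete bipartite graphs in the other colour.

The paper is organised as follows. Section~\ref{sec:prelim} divides the proof into three theorems, deduces our results from them, and introduces prices. The three theorems are proved in Sections~\ref{sec:reduction}, \ref{sec:structure} and~\ref{sec:mindeg}.

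\section{Proof overview and preliminaries}\label{sec:prelim}

\subsection{Division of the proof into three parts}

We replace the colouring and the tree by the following finite objects.

\begin{definition}
A \emph{template} is a finite set $V$ of vertices with positive weights, in which every pair $xy$ is red or blue, including every loop $xx$. We write $|A|$ for the total weight of $A\subset V$, and call it the size of $A$. The \emph{order} of the template is $N=|V|$.
\end{definition}

In a template, $N(x)$ is the \emph{red} neighbourhood of $x$, and $d(x)=|N(x)|$. The blue neighbourhood is $\Nb(x)=V\setminus N(x)$.

\begin{definition}
A \emph{profile} consists of a hub $c$ of class $1$ and at most three hubs $h_i$ of class $2$. Each hub carries three \emph{families}. A family is a triple $(r_1,r_2,r_3)$ of non-negative \emph{masses}, one for each of its three \emph{levels}. The three families at a hub are
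\begin{itemize}
\item a \emph{leaf family}, with $r_2=r_3=0$,
\item a \emph{far family}, with $r_1+r_3\le r_2$, and
\item a \emph{near family}, with $r_1\le r_2\le r_3$.
\end{itemize}
Level $2$ is the \emph{far side} of a family and has the class of its hub. Levels $1$ and $3$ form the \emph{near side} and have the other class. The \emph{degree} of a hub is its total mass at level $1$. We write $t_i$ for the total mass of class $i$, and $n=t_1+t_2$.
\end{definition}

A family represents many small subtrees, or \emph{shrubs}, hanging from the hub. Level $1$ consists of their roots, and levels $2$ and $3$ of the other vertices at odd and at even distance from the roots. We treat families as divisible, and speak of a fraction of their shrubs. The shrubs at the hubs $h_i$ are \emph{$a$-shrubs}, and those at $c$ are \emph{$b$-shrubs}. Their masses of class $i$ are $a_i$ and $b_i$, so $a_i+b_i=t_i$, and the near sides have masses $a_1$ and $b_2$. We put $b=b_1+b_2$.

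\begin{definition}
A \emph{red placement} sends each hub to a vertex of the template, not necessarily injectively, so that each pair $ch_i$ goes to a red edge or loop. An \emph{assignment} then gives each family, with hub at $u$ say, a probability distribution on the red walks $uxyz$. It spreads the masses $r_1,r_2,r_3$ over $V$ according to the distributions of $x,y,z$, respectively. The \emph{load} of a set is the mass it receives. A \emph{red copy} of the profile is a red placement with an assignment in which no vertex has load above its weight. Blue copies are defined in the same way.
\end{definition}

The first part of the proof is the reduction to templates.

\begin{theorem}\label{thm:reduction}
Let $1/n\ll1/M\ll\eta\ll1$ and $n\le N\le4n$. Suppose that some colouring of $K_N$ has no monochromatic copy of the $n$-vertex tree $T$. Then there is a profile with class masses $t_1+\eta n$ and $t_2+\eta n$, in which each $h_i$ has degree at most $\max\{\Delta_2(T),t_1/2\}+2\eta n$, and there is an $M$-vertex template of order $(1-2\eta)N$ with no monochromatic copy of this profile.
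\end{theorem}

The second part shows that one colour has large minimum degree. For double stars, the corresponding statement is due to Norin, Sun and Zhao~\cite{NSZ}.

\begin{theorem}\label{thm:structure}
Suppose that a profile with $t_1\ge t_2>0$ has no monochromatic copy in a template of order $N\ge\max\{2t_1,t_1+2t_2\}$. Then $a_1\ge t_1/2$, and in one of the colours every vertex has degree less than $t_1$.
\end{theorem}

The third part treats the remaining templates. Call an edge or loop $uv$ \emph{wide} if, in the colour of $uv$, the neighbourhoods of $u$ and $v$ have a union of size at least $n$.

\begin{theorem}\label{thm:mindeg}
In the setting of Theorem~\ref{thm:structure}, suppose that every blue degree is less than $t_1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $N\ge2t_1+3t_2/16$, then no red edge is wide.
\item Some hub $h_i$ has degree greater than $N-n$.
\end{enumerate}
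\end{theorem}

We also need the following bounds from~\cite{NSZ}. The last one comes from their invalid pair $(0.525,0.2883)$.

\begin{theorem}[\cite{NSZ}]\label{thm:NSZ}
Let $t_2\le t_1\le2t_2$ and $n=t_1+t_2$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $R(S_{t_1,t_2})\ge\max\{5t_1/3+5t_2/6,\ 21t_1/10\}-o(n)$.
\item If $t_1\le1.699t_2$, then $R(S_{t_1,t_2})\le t_1+2t_2-1$.
\item $R(S_{t_1,t_2})\le\max\{t_1+2t_2,\ t_1/0.475,\ n/0.7117\}+O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:star}]
Suppose that one of the bounds fails. Let $N=R(T)-1$, which is less than $4n$ by greedy embedding. Apply Theorem~\ref{thm:reduction} with $\eta\ll\eps$. The resulting profile and template satisfy the hypotheses of Theorem~\ref{thm:structure}, so we may assume that all blue degrees are less than $t_1+\eta n$.

For Theorem~\ref{thm:degree}, note that $\max\{t_2,t_1-t_2\}\ge t_1/2$. Hence the order of the template exceeds the mass of the profile by at least $\max\{\Delta_2(T),t_1/2\}+\eps n/2$. This contradicts Theorem~\ref{thm:mindeg}(ii).

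For Theorem~\ref{thm:star}, Theorem~\ref{thm:NSZ}(i) gives $R(S_{t_1,t_2})\ge2t_1+5t_2/26-o(n)$. As $5/26>3/16$, Theorem~\ref{thm:mindeg}(i) shows that no red edge is wide. Replace each template vertex $x$ by $\lfloor(1-3\eta)|x|\rfloor$ vertices, and colour all pairs as the template prescribes. In this colouring every blue degree is less than $t_1$, and the red neighbourhoods of the ends of any red edge cover fewer than $n$ vertices. So there is no monochromatic $S_{t_1,t_2}$. But there are at least $(1-5\eta)N-M\ge R(S_{t_1,t_2})$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The first statement follows from Theorems~\ref{thm:star} and~\ref{thm:NSZ}(ii). For the second, we may assume that $t_1\le2t_2$, since adding leaves to $V_2$ until this holds changes $R_B(T)$ by at most one. Then $t_1\le(t_1+2t_2)/2$ and $n\le3(t_1+2t_2)/4$. Now apply Theorems~\ref{thm:star} and~\ref{thm:NSZ}(iii), noting that $0.5/0.475$ and $0.75/0.7117$ are both less than $1.054$.
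\end{proof}

\subsection{Notation}

We write $x_+=\max\{x,0\}$, and $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$. Edges of a template include loops. A pair $(A,B)$ of possibly overlapping sets is \emph{blue complete} if $xy$ is blue for all $x\in A$ and $y\in B$. A \emph{blue cut} is a partition $(P,Q,W)$ of $V$ in which $P$ and $Q$ are non-empty and $(P,Q)$ is blue complete. All definitions and statements are also used with the colours exchanged.

Splitting a vertex into twins, joined in the colour of its loop, does not affect whether a copy exists. So we may choose subsets of any prescribed size. We may also \emph{merge} hubs of class $2$ by adding their families, since a copy of the merged profile gives a copy of the original one.

\subsection{Prices and layers}

Let $w:V\to[0,\infty)$ be a \emph{price} function. For $\theta\ge0$, the \emph{layer} $\theta$ consists of the sets
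\[
S=\{x:w(x)>\theta\},\qquad O=V\setminus S,\qquad Y=\{x:N(x)\cap O\ne\emptyset\},\qquad X=V\setminus Y,
\]
and the number $j=n-|S|$. Subscript $0$ refers to the layer $\theta=0$. Note that $(X,O)$ is blue complete. Vertices of $Y$ are \emph{open} and vertices of $X$ are \emph{closed}. The layer is \emph{singular} if $X\cap O\ne\emptyset$.

The \emph{saving} of an assignment in a layer is the load of $O$. The assignment \emph{satisfies} the layer if the load of $S$ is at most $|S|$ or, equivalently, if the saving is at least $j$.

\begin{lemma}\label{lem:prices}
Suppose that there is no red copy. Then for each red placement there are prices such that $j>0$ in every layer, and no assignment satisfies all the layers.
\end{lemma}

\begin{proof}
The load vectors of assignments form a compact convex set. By separation, there is $w\ge0$ such that every assignment has cost $\sum_xw(x)\,\mathrm{load}(x)>\sum_xw(x)|x|$. If $|S_0|\ge n$, subtract the least positive price $\theta$ from all positive prices. The left side drops by at most $\theta n$ and the right side by at least $\theta n$. Repeating this, we obtain $|S_0|<n$. Finally, the two sides are the integrals over $\theta$ of the load of $S$ and of $|S|$.
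\end{proof}

Whenever we choose a placement, we take the prices from Lemma~\ref{lem:prices}. For a vertex $u$, let $x_u$ be a cheapest red neighbour of $u$ and let $f(u)=w(x_u)$, with $f(u)=\infty$ if there is none. Thus $u$ is open exactly when $f(u)\le\theta$. A \emph{greedy} step goes from $u$ to $x_u$. We use three simple facts throughout.
\begin{itemize}
\item The cheapest vertex of a set $A$ lies in $S$ only if $A\subset S$.
\item If a shrub has its root at $x$ and continues greedily, then its third level is no more expensive than $x$.
\item In a non-singular layer, a greedy walk which enters $O$ stays in $O$.
\end{itemize}
Unless we say otherwise, every shrub follows the greedy walk from its hub.

\subsection{Moving shrubs}\label{sec:moves}

To improve on the greedy assignment, we move some shrubs to roots which have cheap neighbours. Consider shrubs whose hub is at $u$, and let $x\in N(u)$. There are two kinds of move.
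\begin{itemize}
\item A \emph{root move} applies to non-leaf shrubs. It puts level $1$ at $x$ and continues greedily. The mass at level $1$ is called \emph{paid}. The move is allowed if $f(x)<f(u)$.
\item A \emph{full move} applies to a collection of families, all moved in the same proportion, whose total near mass is at most its total far mass. It puts the near side at $x$ and the far side at the cheapest red neighbour of $x$. The whole near side is paid. The move is allowed if $f(x)<\max\{f(u),f(x_u)\}$.
\end{itemize}
In both cases the far mass of the moved shrubs is at least their paid mass.

Suppose that some shrubs have been declared movable, each for one kind of move. Go through the vertices $x$ in increasing order of $f(x)$. At each, make allowed moves of unmoved shrubs until none is possible or $x$ is \emph{full}, meaning that its paid mass is $|x|$. Unless an order is specified, the families available for root moves at one hub are moved in the same proportion.

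In a given layer, the shrubs at $u$ are \emph{settled} if $u$ is open (for root moves), or if $u$ and $x_u$ are both open (for full moves). The construction has the following properties.
\begin{enumerate}[label=\textbf{M\arabic*}]
\item\label{M1} The paid mass in a set $A$ is at most $|A|$.
\item\label{M2} If the shrubs at $u$ are not settled, then either all the movable ones have been moved to vertices of $Y$, or all of $N(u)\cap Y$ is full. Shrubs moved to $Y$ have their far side in $O$. In the second case, these far sides therefore save at least $|N(u)\cap Y|$.
\item\label{M3} If the shrubs at $u$ are settled, then the moved ones have their far side in $O$, and the others have their near side in $O$. If in addition they use full moves, or the layer is non-singular, then only their paid mass can lie in $S$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:reduction}: Reduction to templates}\label{sec:reduction}

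We first show that $T$ embeds whenever a certain linear program on the clusters of a regular partition is feasible. If $T$ does not embed, duality gives prices. These prices will show that a random sample of $M$ vertices is a suitable template. Choose constants with
\[
1/n\ll\xi\ll\zeta\ll\eps\ll\eps'\ll\gamma\ll1/M\ll\eta.
\]

\subsection{Tree decomposition}

The following decomposition is a simple form of those in~\cite{AKS,HP}.

\begin{lemma}\label{lem:seeds}
There is a set of $O(1/\xi)$ vertices of $T$, called \emph{seeds}, whose removal leaves components with at most $\xi n$ vertices. Each component is adjacent either to one seed, or to two seeds which both lie in $V_1$ and are at distance at least $4$.
\end{lemma}

\begin{proof}
Root $T$. Repeatedly choose as a seed a lowest vertex whose remaining subtree has more than $\xi n$ vertices, and delete this subtree. Then add the branch vertices of the subtree spanned by the seeds. Now there are $O(1/\xi)$ seeds, each component is adjacent to at most two of them, and only $O(1/\xi)$ components are adjacent to two. For each such component, consider the path between its two seeds. If it has length at most $5$, make all its vertices seeds. Otherwise, at each end which lies in $V_2$, make the next vertex of the path a seed.
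\end{proof}

The components are our shrubs. Attach each to one adjacent seed, and root it at the neighbour of that seed. Its three levels have sizes $(1,r_2,r_3)$, and either $r_2=0$, or $1+r_3\le r_2$, or $1\le r_2\le r_3$.

The seeds in $V_1$ form the hub $c$. Starting from singletons, merge the seeds in $V_2$ into groups for as long as each group carries at most $\max\{\Delta_2(T),t_1/2\}$ shrubs. At the end, any two groups carry more than $t_1/2$ shrubs together, so there are at most three groups. These are the hubs $h_i$. Summing the level sizes of the shrubs of each kind at each hub gives a profile.

Increase the masses so that each level of each family, other than levels $2$ and $3$ of the leaf families, has mass at least $\eta n/100$. This requires adding at most $8\eta n/100$ at each hub. Then enlarge the leaf families until the class masses are $t_1+\eta n$ and $t_2+\eta n$. This is the profile in Theorem~\ref{thm:reduction}.

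\subsection{Embedding lemma}

We need clusters $C_i\subset V(K_N)$ which are disjoint, cover all but $\eps N$ vertices, and have $\zeta N\le|C_i|\le\eps N$. In the red graph, every pair $(C_i,C_i)$ should be $\eps$-regular, and the irregular pairs should satisfy $\sum|C_i||C_{i'}|\le\eps N^2$.

Conlon and Fox~\cite{CF} proved that for every $\eps>0$ there is $\delta>0$ such that every graph $G$ has a set of at least $\delta|G|$ vertices which is $\eps$-regular with itself. Applying this repeatedly, any partition with boundedly many parts can be refined into boundedly many such sets and at most $\eps^7N$ exceptional singletons. In the usual proof of the regularity lemma, start with parts of size at most $\eps N$, and make this refinement before each test for regularity. Refining never decreases the mean square density, so the proof still stops after $O(\eps^{-5})$ rounds. Discarding very small parts gives the clusters we need.

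Let $d_{ii'}$ be the red density of $(C_i,C_{i'})$. Call $ii'$ \emph{red-dense} if the pair is $\eps$-regular and $d_{ii'}\ge\gamma$, where $i=i'$ is allowed. A cluster is \emph{good} if the clusters forming irregular pairs with it cover at most $\sqrt\eps N$ vertices.

Suppose that each hub $h$ is given a good cluster $C_{i(h)}$. For a non-empty set $J$ of hubs and a tuple $y\in\prod_hC_{i(h)}$, put
\[
U_{i,J}(y)=\Big|C_i\cap\bigcup_{h\in J}N(y_h)\Big|,\qquad u_{i,J}=|C_i|\Big(1-\prod_{h\in J}(1-d_{i(h)i})\Big),
\]
where neighbourhoods are red. By the standard intersection property of regular pairs, all but an $\eps'$-fraction of the tuples $y$ are \emph{typical}, meaning that $\sum_{i,J}|U_{i,J}(y)-u_{i,J}|\le\eps'N$.

\begin{lemma}\label{lem:embed}
Suppose that $i(c)i(h)$ is red-dense for each hub $h$ of class $2$. Suppose that each family, at the hub $h$ say, has a distribution on the red-dense walks of length $3$ from $i(h)$, such that for all $i$ and $J$
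\begin{equation}\label{eq:LP}
\begin{split}
&\text{the load of $i$ is at most }(1-\eta)|C_i|,\text{ and}\\
&\text{the load of $i$ from level $1$ of the hubs in $J$ is at most }(1-\eta)u_{i,J}.
\end{split}
\end{equation}
Then there is a red copy of $T$.
\end{lemma}

\begin{proof}
\emph{Seeds.} At least a $\gamma^3/4$-fraction of the tuples $y$ are typical and have $y_cy_h$ red for each hub $h$ of class $2$. Classify these tuples by the numbers $\lfloor U_{i,J}(y)/(\eps|C_i|)\rfloor$. There are boundedly many classes. By a theorem of Erd\H os~\cite{Er}, a large partite hypergraph of positive density contains a complete partite subhypergraph with parts of any fixed size. So there are disjoint sets $Z_h\subset C_{i(h)}$, each as large as the set of seeds, all of whose transversals lie in one class. Embed the seeds of each hub $h$ in $Z_h$. All edges of $T$ between seeds are then red.

Outside a set of bad clusters covering at most $2\sqrt{\eps'}N$ vertices, every transversal $y$ satisfies $U_{i,J}(y)\ge u_{i,J}-\sqrt{\eps'}|C_i|$ for all $J$. Each family has mass at least $\eta n/100$ at level $1$, so only an $O(\sqrt{\eps'}/\eta)$-fraction of its distribution puts level $1$ in a bad cluster. Discard this part and renormalise.

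\emph{Roots.} Give each shrub a walk, independently, from the distribution of its family. Shrubs have at most $\xi n$ vertices, so by Chebyshev's inequality we may assume that the resulting loads satisfy \eqref{eq:LP} with $3\eta/4$ in place of $\eta$. Here we use that $u_{i,J}\ge\gamma|C_i|$ whenever a hub of $J$ sends roots to $C_i$. Let $L=\eps^{-1/3}$, and call a shrub \emph{exceptional} if it has more than $L$ vertices or is adjacent to two seeds. There are $O(n/L)$ of these, and each is rooted in $C_i$ with probability $O(|C_i|/(\eta n))$. So we may also assume that only $O(|C_i|/(\eta L))$ of them are rooted in $C_i$.

Choose a random \emph{reserve} $R_i\subset C_i$ of size $\lfloor\eta|C_i|/4\rfloor$, avoiding the seeds. We may assume that it takes about an $\eta/4$-fraction of each of the boundedly many neighbourhoods and unions of neighbourhoods of seeds in $C_i$. Consider any set of shrubs rooted in $C_i$, and let $J$ be the set of their hubs. There are at most $(1-3\eta/4)u_{i,J}$ of these shrubs. Their seeds have together at least $(1-\eta/2)u_{i,J}$ unused red neighbours in $C_i\setminus R_i$. By Hall's theorem, each shrub can be given its own \emph{private vertex}, which is adjacent to its seed and lies in its root cluster outside the reserve. Embed the one-vertex shrubs at their private vertices.

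\emph{The other shrubs.} Call a vertex \emph{free} if it is unused, not private and not in a reserve. Each $C_i$ will always have at least $\eta|C_i|/4$ free vertices. Let a shrub have a walk through $C_i,C_{i'},C_{i''}$. A vertex of $C_i$ is \emph{suitable} if it is adjacent to at least a $\gamma/2$-fraction of the free vertices of $C_{i'}$. All but $\eps|C_i|$ vertices are suitable.

From a suitable root, we can embed the shrub vertex by vertex, with levels $2$ and $3$ in the free parts of $C_{i'}$ and $C_{i''}$. We simply choose each image with many free neighbours in the next cluster. If the shrub has a second seed, then the neighbour $v$ of that seed is at level $3$. We embed $v$ in the neighbourhood of that seed in $R_i$, having chosen the image of its parent with many unused neighbours in this set. This is possible because both seeds belong to $c$, and all neighbours of $v$ in the shrub go to $C_{i'}$.

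It remains to find suitable roots. Each exceptional shrub takes a suitable neighbour of its seed in the reserve. Sort the other shrubs into pools according to their family, root cluster and level sizes. Permuting the walks within a pool does not change any load. For each walk of a pool in turn, embed along it a remaining shrub of the pool whose private vertex is suitable. If there is no such shrub, take any remaining shrub of the pool and a suitable root in the reserve. This happens only when at most $\eps|C_i|$ shrubs remain in the pool.

There are $O(L^2)$ pools for each $i$. Hence only $O(\eps^{1/3}|C_i|/\eta)$ vertices of $R_i$ are ever used. Each seed concerned has at least $\gamma\eta|C_i|/8$ neighbours in $R_i$, so the reserve is never exhausted.
\end{proof}

\subsection{Sampling the template}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Choose $M$ vertices of $K_N$ independently at random, and give each the weight $(1-2\eta)N/M$. Keep the colours of the pairs, and give each loop the majority colour inside the cluster of its vertex. With probability at least $0.9$, the following hold. The chosen vertices lie in distinct good clusters, every edge of the template lies in a pair that is dense in its colour, and every tuple of at most four distinct chosen vertices is typical in both colours.

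Consider a red placement $y$ in such a sample. By Lemma~\ref{lem:embed}, the system \eqref{eq:LP} is infeasible for the corresponding clusters. By duality there are prices $w_i,w_{i,J}\ge0$ on its constraints such that
\[
\sum_iw_i|C_i|+\sum_{i,J}w_{i,J}u_{i,J}<N,
\]
while every choice of distributions costs at least $(1-\eta)N$. This remains true after truncating all prices at $400/\eta$, since a level which pays a truncated price costs at least $4n\ge N$.

For $x\in C_i$, let $w(x)$ be the sum of $w_i$ and of all $w_{i,J}$ with $x\in\bigcup_{h\in J}N(y_h)$. Let $w(x)=0$ outside the clusters. Then every assignment in the template costs at least $(1-\eta)N$ under $w$.

By typicality, $\sum_{i,J}(U_{i,J}(y)-u_{i,J})_+=O(\eps'N)$. This holds also when several hubs share a vertex, since repeating a factor in the definition of $u_{i,J}$ only increases $u_{i,J}$. So the average of $w$ over $K_N$ is at most $1+\eta/2$. The function $w$ is $O(1/\eta)$ and depends only on the at most four vertices of $y$. By Hoeffding's inequality, its average over the sample is at most $1+\eta$, except with probability $e^{-\Omega(\eta^4M)}$.

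There are at most $2M^4$ placements in the two colours, so for some sample this bound holds for all of them. For each placement, $\sum_xw(x)|x|\le(1+\eta)(1-2\eta)N<(1-\eta)N$. Hence no assignment is a copy.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}: One colour has large degrees}\label{sec:structure}

\subsection{Proof outline and set-up}

Throughout this section, the template has no monochromatic copy of the profile. We may assume that $N\le3t_1$. Indeed, otherwise scale the template down to order $3t_1$. The theorem in that case gives a colour with all degrees above $2t_1\ge n$, and in that colour the greedy assignment satisfies every layer.

Merge the hubs $h_i$ into one hub $h$. Enlarge the leaf family at $c$ until $N=t_1+2t_2$, and rescale so that
\[
t_2=1,\qquad t_1=t\in[1,2],\qquad n=t+1,\qquad N=t+2.
\]
Thus $|O|=1+j>1$ in every layer. No two disjoint sets of sizes at least $t$ and $1$ form a complete pair in either colour, as they would contain a copy. Let
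\[
\beta=b_1-b_2,\qquad p=a_1+b_2,\qquad q=a_2+b_1=1+\beta,
\]
so that $p$ and $q$ are the total near and far masses.

Let $s'\le s$ be the masses at levels $2$ and $3$ of the near family at $h$. If $b_1>0$ and $tb_2\le2b_1$, put $\sigma=s+b_1$ and $\rho=\max\{1,b_2/b_1\}$. Otherwise put $\sigma=s$ and $\rho=1$. Then $1\le\rho\le2/t$, and $\sigma\ge b_1$ whenever $\beta>0$ or $b_1\ge t/2$. We call the class $1$ mass counted by $\sigma$ \emph{flexible}. It does not lie at level $1$, and each unit of it belongs to shrubs with class $2$ mass at most $\rho$.

Finally, consider the degree of each vertex in the colour of its own loop. Let $n-k$ be the maximum of these degrees and $N/2$, so that $k\le t/2$.

In Section~\ref{sec:pairs} we rule out two kinds of large complete pair, which restricts the possible layers. In Section~\ref{sec:hubs} we find edges at which to place the hubs. In Section~\ref{sec:deep} we deal with profiles that have a large far side at $c$. In Section~\ref{sec:two} we show that, for the other profiles, failure at a well-chosen edge produces a cut. If both colours had a vertex of degree at least $t$, we would get cuts in both colours, and in Section~\ref{sec:finish} we show that this is impossible.

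\subsection{Complete pairs}\label{sec:pairs}

\begin{lemma}\label{lem:cut}
There is no monochromatic cut $(P,Q,W)$ with $|P|,|Q|\ge1$ and $|W|\le\min\{1,\sigma\}$.
\end{lemma}

\begin{proof}
Suppose that there is such a blue cut, with $|P|\ge|Q|$. Let $e=t-|P|$, $e'=t-|Q|$ and $\tau=1-t/2$. Then $0<e\le e'$, $|Q|\ge1+e$, $|P|\ge1+e'$, and
\[
e+e'=|W|-2\tau\le t-1,\qquad(\rho-1)(e+e')\le\tau.
\]

Consider the blue edges within $Q\cup W$ that have an end in $Q$. Suppose that they contain a fractional matching of size $\rho e$, with the vertex weights as capacities. Place $h$ in $Q$ and $c$ in $P$. Take shrubs with flexible mass $e$. Put their class $2$ mass on ends of matching edges in $Q$, and their flexible mass on the opposite ends. The remaining class $1$ mass fits in $P$, and the remaining class $2$ mass fits in the rest of $Q$. This is a blue copy.

So these edges have a minimum fractional vertex cover of total weight less than $\rho e$. We may take its values in $\{0,\frac12,1\}$ (see~\cite{NT}). The vertices of value $\frac12$ in $W$ weigh no more than those in $Q$, as otherwise we could round the former down and the latter up. Let $Q^-$ be the set of vertices of $Q$ with value less than $1$, and let $Z_Q$ be the set of vertices of $Q\cup W$ with value $0$. Then $(Q^-,Z_Q)$ is red complete, and
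\[
|Q\setminus Q^-|+|W\setminus Z_Q|<\rho e,\qquad|Z_Q|>2+e-2\rho e.
\]
Define $P^-$ and $Z_P$ in the same way, with $e'$ in place of $e$. It follows that
\begin{gather*}
|P^-|>1-\tau=t/2,\qquad|Q^-|>1-(\rho-1)e\ge1-\tau/2,\qquad|Z_P|>1,\qquad|Z_Q|>3/2,\\
|P^-\cup Z_P|>N/2,\qquad|Q^-\cup Z_Q|>N/2.
\end{gather*}
The set $W_0=Z_P\cap Z_Q$ has size greater than $|W|-\rho(e+e')\ge0$. Pick $z\in W_0$ and $v\in Q\cap Z_Q$. Then $zv$ is red, $z$ is red to $P^-\cup Q^-$, and $v$ is red to $Q^-\cup Z_Q$.

\smallskip
\noindent\textbf{Case I.} $a_1\ge t/2$ or $|W_0|\ge1/2$. Place $h$ at $z$ and $c$ at $v$. We divide the shrubs into two portions, each with class $1$ mass $t/2$. If $a_1\ge t/2$, the first portion consists of $a$-shrubs, and we send its two classes to $P^-$ and $Z_P$. Otherwise it is half of every family, and we send its classes to $P^-$ and $W_0$. We send the classes of the second portion to $Q^-$ and $Z_Q$.

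The two class $2$ demands sum to $1$, and $t/2+1=N/2$. Also $P^-$ is disjoint from $Q^-\cup Z_Q$, and $Q^-$ from $P^-\cup Z_P$. The displayed bounds therefore give Hall's condition for the four demands, and we obtain a red copy.

\smallskip
\noindent\textbf{Case II.} $b_1>t/2$ and $|W_0|<1/2$. Now
\[
|P\cap Z_P|\ge|Z_P|-|W_0|-|W\setminus Z_Q|>\tfrac32-\rho(e+e')-(\rho-1)e'\ge\tfrac12.
\]
Place $c$ at $z$ and $h$ at $v$. Put a fraction of the $b$-shrubs with total mass $t/2$ in $P^-$, with its smaller side in $P\cap Z_P$. The rest of the profile has mass $N/2$. Its class $1$ mass is at most $t-\frac t2\cdot\frac t{t+2}\le\frac32<|Z_Q|$. Its class $2$ mass is at most $1$, and at most $1-t/4\le3/4$ if $\rho>1$. In either case this is less than $|Q^-|$. So we can send its classes to $Z_Q$ and $Q^-$, which gives a red copy.
\end{proof}

Let $\kappa=1+\min\{\beta_+,t/2\}$. Thus $\kappa\ge q$ if $q\le N/2$, and $\kappa=N/2$ if $q\ge N/2$.

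\begin{lemma}\label{lem:overlap}
If $(A,B)$ is a monochromatic complete pair with $A\cap B\ne\emptyset$ and $|A|,|B|\ge1$, then $|V\setminus(A\cup B)|>\kappa$.
\end{lemma}

\begin{proof}
Suppose that a blue pair violates this. Let $K=A\cup B$ and $e=(n-|K|)_+\le\min\{\beta_+,t/2\}$. There is a blue fractional matching of size $e$ between $K$ and $V\setminus K$. Otherwise K\H onig's theorem gives a vertex cover $W$ with $|W|<e$. Removing it leaves the sides of a red cut, of sizes greater than $n-2e\ge1$ and $1$, contrary to Lemma~\ref{lem:cut}.

Place both hubs at a vertex of $A\cap B$, which has a blue loop and is blue to all of $K$. Put $b$-shrubs with far mass $e$ along the matching, with their near side in $K$. This is possible since $e>0$ implies $b_1>b_2$.

Let $v_1,v_2$ be the remaining class masses, and let $A',B'$ be the unused parts of $A,B$. Then $|A'|,|B'|\ge v_2$ and $|A'\cup B'|\ge v_1+v_2$. Each remaining shrub may send either class to $A'$ and the other class to $B'$. The demand on $A'$ is at most $|A'|$ if all of class $2$ goes there, and likewise for $B'$. For every mixture, at least one of these two inequalities holds. By continuity, both hold for some mixture, which gives a blue copy.
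\end{proof}

\begin{corollary}\label{cor:layers}
The following hold in every layer.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $x\in X\cap O$, then $N(x)\subset S\cap Y$ and $d(x)\ge1+k$.
\item If the layer is singular and $|X|\ge1$, then $|S\cap Y|>\kappa$.
\item If $u$ is closed and $d(u)\ge\max\{N/2,n-\sigma\}$, then $|N(u)\cap Y|\ge j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $x$ has a blue loop, so its blue degree is at most $n-k$. Part (ii) is Lemma~\ref{lem:overlap} for the pair $(X,O)$. In (iii) we have $j\le n-d(u)$. If the claim fails, then $N(u)\cap X$ and $O$ are the sides of a blue cut. Both have size greater than $1$, and the rest has size less than $n-d(u)$. This contradicts Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Placing the hubs}\label{sec:hubs}

The next lemma is the counting argument of Norin, Sun and Zhao~\cite[Section~2]{NSZ}.

\begin{lemma}\label{lem:wide}
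For every partition of $V$ into non-empty sets $A$ and $B$, some edge between $A$ and $B$ is wide.
\end{lemma}

\begin{proof}
Count, with weights, the triples $(u,v,z)\in A\times B\times V$ in which $zu$ and $zv$ both differ in colour from $uv$. Fix $v$. Each pair consisting of a red and a blue neighbour of $v$ in $A$ gives exactly one such triple with $z\in A$. So these triples have weight at most $|A|^2/4$. Arguing in the same way for $z\in B$, the total is at most $|A||B|N/4\le|A||B|$. Hence for some $uv$ the vertices $z$ have size at most $1$, and this edge is wide.
\end{proof}

Call $u$ \emph{red-dominant} if the vertices joined to it by wide red edges have size greater than $N/2$. No vertex is dominant in both colours. Let
\[
\Gamma(v)=N(v)\cup\{z:|N(z)\cap N(v)|>1\}.
\]
Its complement consists of the vertices joined to $v$ by wide blue edges. So $|\Gamma(v)|\ge N/2$ unless $v$ is blue-dominant.

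\begin{lemma}\label{lem:dominant}
If some vertex is dominant then, up to exchanging colours, there is a wide red edge $uv$ with $u$ red-dominant and $|\Gamma(v)|\ge N/2$.
\end{lemma}

\begin{proof}
Otherwise, a dominant vertex of either colour yields dominant vertices of the other colour with total size greater than $N/2$. Applying this twice gives two disjoint sets of size greater than $N/2$.
\end{proof}

We use $\Gamma(v)$ as follows. Let $z$ be its cheapest vertex. To \emph{route through $z$} the shrubs at $v$ means, if $z\in N(v)$, to root them at $z$ and continue greedily. If $z\notin N(v)$, it means to put their far side at $z$ and their near side at the cheapest vertex of $N(z)\cap N(v)$. In a layer with $z\in O$, these shrubs then put nothing in $S$, except that
\begin{equation}\label{eq:route}
\begin{split}
&\text{if $z\in N(v)$ and the layer is singular, their far side may lie in $S$;}\\
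&\text{if $z\notin N(v)$ and $|S|>1$, their near side may lie in $S$.}
\end{split}
\end{equation}

\begin{lemma}\label{lem:partner}
Let $t\le d(u)<N$ and $g\ge0$, and write $W=\Nb(u)$. Suppose that $2(1+g)-|W|\ge a_2$ and $(1+g)d(u)/|W|\ge t-\sigma$. Then some $v\in N(u)$ has $|N(u)\cup N(v)|\ge n-g$.
\end{lemma}

\begin{proof}
Otherwise each vertex of $U=N(u)$ has blue degree greater than $1+g$ into $W$. So any two of them have a common blue neighbourhood in $W$ of size greater than $a_2$. Also, some $u'\in W$ has blue degree greater than $t-\sigma$ into $U$, and $t-\sigma$ is at least the degree of $h$.

Take the blue placement with $c$ at $u$ and $h$ at $u'$, and its prices. Let $z$, $x$, $y$ and $y'$ be the cheapest vertices of $U$, of $U\cap\Nb(u')$, of $W\cap\Nb(z)$ and of $W\cap\Nb(x)\cap\Nb(z)$, respectively. Send the $a$-shrubs along $xy'z$ and the $b$-shrubs along $yzy$.

The load of $S\cap U$ is at most $t\le|U|$ if $z\in S$. It is at most the degree of $h$ if only $x$ lies in $S$, and it is zero otherwise. So it is at most $|S\cap U|$. In the same way, the load of $S\cap W$ is at most $|S\cap W|$. Thus all layers are satisfied, a contradiction.
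\end{proof}

\subsection{Reducing the range of parameters}\label{sec:deep}

In each of the next three proofs, we reach a contradiction by satisfying all the layers.

\begin{lemma}\label{lem:kpos}
We have $k>0$.
\end{lemma}

\begin{proof}
Suppose that $\delta:=1+k\le1$. Place both hubs at a vertex $u$ with, say, a red loop and $d(u)=N-\delta\ge n$. Then $w(x_u)=0$. Call a layer \emph{active} if $x_u$ is closed. Active layers are singular, and so have $|S|\ge\delta$.

\smallskip
\noindent\textbf{Case I.} $p\ge q$. Then $q\le\kappa$. If all active layers have $|S|>\kappa$, the greedy assignment satisfies every layer. Otherwise, take the first active layer with $|S|\le\kappa$. There $|X|<1$ by Corollary~\ref{cor:layers}(ii), so $|N(u)\cap Y|>n-\delta$. Let $x$ be the cheapest vertex of this set. Root a $\delta/p$-fraction of all shrubs at $x_u$ and the rest at $x$, and continue greedily.

A layer with $x\in S$ has $|S|>n-\delta$ and saving at least $\delta$. If $x\in O$, the load of $S$ is at most $q$, which suffices before the chosen layer. From that layer on, $x$ is open. The load of $S$ is then at most $\delta q/p\le\delta$ in active layers, and zero in the others.

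\smallskip
\noindent\textbf{Case II.} $p<q$. Apply full moves to the collection of all families. Only paid mass lies in $S$, unless the layer is active and $N(u)\cap Y$ is full. In that case $|N(u)\cap Y|\le p$, so $|X|\ge q>1$. Thus $\kappa<|S\cap Y|\le p+1=N-q$, which forces $q<N/2$ and $\kappa=q$. Apart from paid mass in $X$, each shrub has at most one side in $S$. So the load of $S$ is at most $|S\cap X|+q\le|S|$.
\end{proof}

\begin{lemma}\label{lem:beta}
We have $\beta\le t/2$.
\end{lemma}

\begin{proof}
Suppose not. Then $\kappa=N/2$, $\sigma\ge b_1>t/2$ and $a_1+b_2<t/2$. In particular, $a_1<a_2$ and $b_2<b_1$. We will choose a red edge $uv$ with $d(u)\ge N/2$, and place $c$ at $u$ and $h$ at $v$. By Corollary~\ref{cor:layers}(iii), $|N(u)\cap Y|\ge j$ whenever $u$ is closed.

Suppose first that some colour, say red, has minimum degree at least $N/2$ and no wide edge. Take any red edge $uv$, and apply full moves to the $b$-shrubs. If $|S|<N/2$, all vertices are open and only paid mass lies in $S$. Otherwise $j\le t/2<b_1$. By \ref{M2} and \ref{M3}, it remains to show that $|N(u)\cap Y|\ge j$ when $x_u\in X\cap O$. This holds because $N(x_u)\subset Y$ and, as $ux_u$ is not wide, $|N(u)\cap N(x_u)|>N-n=1$.

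In all other cases, up to exchanging colours, there is a wide red edge $uv$ with $d(u)\ge N/2$ and $|\Gamma(v)|\ge N/2$. This is clear if a colour has minimum degree at least $N/2$. If not, use Lemma~\ref{lem:dominant} when there is a dominant vertex. When there is none, use Lemma~\ref{lem:wide} with $A=\{x:d(x)\ge N/2\}$.

\smallskip
\noindent\textbf{Case I.} $|N(v)\cap Y_0|\ge a_1$. Put the near side of the $a$-shrubs in $N(v)\cap Y_0$ as paid mass, and their far side in $O_0$. Then apply full moves to the $b$-shrubs, using the remaining space. Only paid mass lies in $S$, unless the $b$-shrubs are not settled and $N(u)\cap Y$ is full. In that case the saving is at least $|N(u)\cap Y|$, which suffices if $u$ is closed. If $u$ is open, then the layer is singular and $|X|\ge N/2-p>1$, so $|S\cap Y|>N/2\ge t$. The load of $S$ is at most $|S\cap X|+a_1+b_1\le|S|$.

\smallskip
\noindent\textbf{Case II.} $|N(v)\cap Y_0|<a_1$. We have $|X_0|\le N/2$. This follows from Corollary~\ref{cor:layers}(ii) if layer $0$ is singular, and from $|X_0|<t$ otherwise. As $uv$ is wide,
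\[
|(N(u)\setminus N(v))\cap Y_0|>t/2-a_1>b_2.
\]
Put the near side of the $b$-shrubs in this set as paid mass, and their far side in $O_0$. Route the $a$-shrubs through the cheapest vertex $z$ of $\Gamma(v)$. If $z\in S$, the load of $S$ is at most $1+a_1\le N/2\le|S|$. If $z\in O$, the load is at most $b_2+a_2=1$, and by \eqref{eq:route} it consists only of paid mass unless $|S|\ge1$.
\end{proof}

\begin{lemma}\label{lem:b1}
Either $k\ge\min\{\sigma,t/2\}$, or both $\beta\le0$ and $b_1<k$. Moreover, $b_1\le t/2$ and $\beta\le k$.
\end{lemma}

\begin{proof}
Suppose that $k<\min\{\sigma,t/2\}$, and that $\beta>0$ or $b_1\ge k$. Place both hubs at a vertex $u$ with, say, a red loop and $d(u)=n-k$. When $u$ is closed, we have $j\le k$, and $|N(u)\cap Y|\ge j$ by Corollary~\ref{cor:layers}(iii).

\smallskip
\noindent\textbf{Case I.} $\beta\le k$. Apply root moves to shrubs with total far mass $k\le q$, taking and moving $b$-shrubs before $a$-shrubs. By \ref{M2}, layers with $u$ closed are satisfied. By \ref{M3}, so are non-singular layers with $u$ open. In the remaining layers $|S|\ge1+k$, and each shrub has at most one side in $S$. If no $a$-shrub was moved, the load of $S$ is at most $a_2+\max\{b_1,b_2\}\le1+k$. Otherwise $b_1<k$, so $\beta>0$, and the fraction $\varphi$ of non-leaf $a$-shrubs that was moved is at most $(k-b_1)/(1-b_2)\le k$. The load is then at most
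\[
b_2+a_2+\varphi(a_1-a_2)=1+\varphi(t-1-\beta)\le1+k.
\]

\noindent\textbf{Case II.} $\beta>k$. Apply full moves to the $b$-shrubs. If $u$ is closed, the saving is at least $\min\{b_1,j\}=j$. If $u$ and $x_u$ are open, only paid mass lies in $S$. So suppose that $x_u\in X\cap O$. If $|X|\ge1$, then $|S\cap Y|>\kappa=q$, and the load of $S$ is at most $|S\cap X|+q$. If $|X|<1$, then $|N(u)\cap Y|>t-k>b_2$. Hence all $b$-shrubs were moved to $Y$, and the load is at most $a_2+b_2=1\le|S|$.

\smallskip
This proves the first statement. It implies that $\beta\le k$, since $\beta\le\min\{\sigma,t/2\}$.

Now suppose that $b_1>t/2$. Then $\sigma>t/2$, so $k=t/2$ by the first statement. We may assume that $L=\{x:d(x)\ge N/2\}$ has size at least $N/2$. It spans a red edge, as otherwise $(L,V\setminus L)$ is red complete with both sizes equal to $N/2$. Place the hubs at this edge, and apply root moves to all non-leaf shrubs.

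If $|S|<N/2$, both hubs are open and the layer is non-singular, so \ref{M3} applies. Otherwise $j\le t/2$. If $N(u)\cap Y$ is full for a closed hub position $u$, we are done by Corollary~\ref{cor:layers}(iii). If not, each hub saves at least the smaller of its near and far masses. The saving is then at least $\min\{t,1,p,q\}\ge t/2$, by Lemma~\ref{lem:beta}.
\end{proof}

In particular $a_1\ge t/2$, which is the first assertion of Theorem~\ref{thm:structure}.

\subsection{Finding cuts}\label{sec:two}

Order the non-leaf $a$-shrubs with the far family first. For $0\le g\le a_2$, let $G(g)\ge0$ be the largest excess of near mass over far mass in an initial segment with far mass at most $g$. This excess is a convex function of the far mass of the segment. With $g^*=a_2-s'/2$, we therefore have
\begin{equation}\label{eq:G}
G(\varphi a_2)\le\varphi(a_1-a_2)_+\quad(0\le\varphi\le1),\qquad G(a_2)\le s,\qquad G(g^*)\le s/2.
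\end{equation}
For a red edge $uv$ with $d(u)\ge t$, define
\[
g_0=(n-|N(u)\cup N(v)|)_+,\qquad g_1=\max\{g_0,\ n-d(u)-b_2\}.
\]
Note that $n-d(u)-b_2\le a_2$.

\begin{lemma}\label{lem:two}
No vertex is dominant. Moreover, let $uv$ be a red edge with $d=d(u)\ge t$ and $g_0\le a_2$, and suppose that
\begin{enumerate}[label=\upshape\textbf{C\arabic*}]
\item\label{C1} $G(g_0)\le k$ and $\beta+G(g_1)\le k$, and
\item\label{C2} either $g_0=0$ or $d(v)+k\ge1+b_1+G(g_0)$.
\end{enumerate}
Then there is a blue cut $(P,Q,W)$ with $P\subset N(u)$ and $Q\subset\Nb(u)$ such that
\[
|N(u)\setminus P|<\min\{a_2,n-d\},\qquad|Q|>1,\qquad|W|<n-d.
\]
If $uv$ is wide, then also $|P|>2d-n+b$, $|Q|>1+b$ and $|W|<n-d-b$.
\end{lemma}

\begin{proof}
We prove both statements together. For the first, suppose it fails and take the edge $uv$ from Lemma~\ref{lem:dominant}. It has $g_0=0$. For the second, we may use the first. In both situations we have $|\Gamma(v)|\ge N/2\ge1+b_1$, condition \ref{C2}, and $G(g_0)+\beta_+\le k$. Place $h$ at $u$ and $c$ at $v$.

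\smallskip
\noindent\textbf{Case I.} $f(u)\le f(v)$. Apply root moves, in order, to the initial segment of $a$-shrubs with far mass $g_0$. Route the $b$-shrubs through the cheapest vertex $z$ of $\Gamma(v)$. We claim that every layer with $u$ open is satisfied.

In a non-singular layer, the $a$-shrubs put only paid mass in $S$, and at most $a_2$ of it. If $z\in S$, the load of $S$ is at most $1+b_1\le|\Gamma(v)|\le|S|$. If $z\in O$, then by \eqref{eq:route} the $b$-shrubs add at most $b_2$, and only when $|S|>1$.

In a singular layer, the $a$-shrubs put at most $a_2+G(g_0)$ in $S$. If $z\in O$, the total is at most $1+\beta_++G(g_0)\le1+k\le|S|$. If $z\in S$, then $\Gamma(v)\subset S$ and the total is at most $1+b_1+G(g_0)$. This suffices if $g_0=0$. Otherwise take $y\in X\cap O$. As $y\notin\Gamma(v)$, we have $|S|\ge|N(v)\cup N(y)|\ge d(v)+k$, and \ref{C2} applies.

This proves the claim. If $g_0=0$, then $u$ is open in all layers, a contradiction.

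\smallskip
\noindent\textbf{Case II.} $f(v)<f(u)$. The $b$-shrubs stay greedy.

Suppose first that $uv$ comes from Lemma~\ref{lem:dominant}. Then $f(v)=0$ and $O_0\subset\Nb(u)$. As $|O_0|>1$, every vertex joined to $u$ by a wide red edge lies in $Y_0$. Root all $a$-shrubs at the cheapest such vertex $x$, and continue greedily. If $x\in S$, the load of $S$ is at most $t\le N/2<|S|$. If $x\in O$, it is at most $b_1\le1$ in singular layers and zero in the others. All layers are satisfied, and this contradiction proves the first statement.

For the second statement, apply root moves to the initial segment with far mass $g_1$. If $u$ is open then so is $v$. Such a layer is satisfied by \ref{M3} if it is non-singular. If it is singular, the load of $S$ is at most $b_1+a_2+G(g_1)\le1+k\le|S|$.

\smallskip
In both cases, then, some layer with $u$ closed is not satisfied. In this layer $j\le n-d$, and $j\le g_0$ if $v$ is closed too. If $v$ is open, we are in Case~II and the $b$-shrubs save at least $b_2$. Hence not all movable shrubs were moved to $Y$, and \ref{M2} gives $|N(u)\cap Y|<\min\{j,a_2\}$.

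The layer is not singular. Otherwise $|S\cap X|\le|S|-1=t-j$ by Corollary~\ref{cor:layers}(i), which would give $|N(u)\cap Y|\ge j$. If $uv$ is wide then $v$ is open, so the $b$-shrubs lie entirely in $O$ and $|N(u)\cap Y|<j-b$.

Now take $P=N(u)\cap X$ and $Q=O$. Then $|Q|=1+j$ and $|W|=n-d-j+|N(u)\cap Y|$, and all the stated bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:finish}

We first show that $k\ge\min\{\sigma,t/2\}$. If not, then $\beta\le0$ and $b_1<k<\sigma$ by Lemma~\ref{lem:b1}. Let $u$ have the largest degree in either colour, say $d(u)=n-k'$. Then $k'\le k$, and $k'>0$ since $u$ is not dominant. All degrees are at least $1+k'$.

Lemma~\ref{lem:partner} applies with $g=k'a_2/2$. Indeed, $1-k'+k'a_2\ge a_2$, and $k'(t-k')\le1$ gives $(n-k')/(1+k')\ge t-k'>t-\sigma$. We obtain a red edge $uv$ with $g_0\le k'a_2/2$ and $g_1\le k'a_2$. By \eqref{eq:G} and $a_1-a_2=t-1-\beta$,
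\[
G(g_0)\le k',\qquad\beta+G(g_1)\le\beta+k'(t-1-\beta)\le k'.
\]
Also $d(v)+k\ge1+k'+b_1$. So Lemma~\ref{lem:two} gives a cut with both sides larger than $1$ and $|W|<k'$. This contradicts Lemma~\ref{lem:cut}.

Thus $k\ge\sigma$ or $k=t/2$. In either case, \eqref{eq:G} shows that \ref{C1} holds whenever $g_0\le g^*$. In the first case we use $\beta_++s\le\sigma$. In the second we use $s/2\le t/2$ and $\beta+(a_1-a_2)_+=\max\{\beta,t-1\}\le t/2$.

Suppose now, for a contradiction, that each colour has a vertex of degree at least $t$.

\smallskip
\noindent\textbf{Case I.} $a_2>t-1$, and some colour, say red, has minimum degree at least $N/2$. Let $u$ have blue degree at least $t$. Lemma~\ref{lem:partner} applies with $g=g^*$, since $2g^*\ge a_2$ and $1+g^*\ge1+a_2-s>t-\sigma$. The resulting red edge satisfies \ref{C2}, as $d(v)\ge N/2\ge1+b_1$. So Lemma~\ref{lem:two} gives a blue cut with sides $P\subset N(u)$ and $Q\subset\Nb(u)$, where $|N(u)\setminus P|<1<|Q|$.

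Every edge from $u$ to $Q$ is then a wide blue edge. Lemma~\ref{lem:two} in blue gives a red cut with sides $P'\subset\Nb(u)$ and $Q'\subset N(u)$, where $|\Nb(u)\setminus P'|<1<|Q'|$. Hence $P\cap Q'$ and $Q\cap P'$ are non-empty. An edge between them is both red and blue, a contradiction.

\smallskip
\noindent\textbf{Case II.} Otherwise. Call a vertex \emph{large} in a colour if its degree in that colour is at least $N/2$, or if it is at least $t$ and $a_2\le t-1$. Every vertex is large in some colour, and each colour has a large vertex. By Lemma~\ref{lem:wide}, some wide edge, say red, has an end which is large in red. Lemma~\ref{lem:two} gives a blue cut with
\[
|P|,|Q|>1+b_1,\qquad|W|<1-b_2.
\]

Let $u'$ be large in blue, with blue degree $n-k'$, so that $k'\le1$. Let $x_P$ and $x_Q$ be its red degrees into $P$ and $Q$, and assume by symmetry that $x_Q\ge x_P$. Then $x_P+x_Q\ge1+k'-|W|>k'+b_2$. If $u'$ has a blue neighbour $v'\in P$, then the blue edge $u'v'$ has
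\[
g_0\le(k'-x_Q)_+\le a_2/2\le g^*.
\]
If not, then $x_P=|P|>1$. As $|W|<1$, the vertex $u'$ has a blue neighbour $v'\in Q$, and $u'v'$ is wide.

In both cases $v'$ has blue degree greater than $1+b_1$, so Lemma~\ref{lem:two} applies in blue. It gives a red cut $(P',Q',W')$ with $|P'|,|Q'|>1>|W'|$. Each side of either cut is larger than the third part of the other cut, so it meets a side of the other cut. After exchanging $P'$ and $Q'$ if necessary, both $P\cap P'$ and $Q\cap Q'$ are non-empty. An edge between them has both colours, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:mindeg}: Large minimum degree}\label{sec:mindeg}

\subsection{Proof outline and set-up}

We return to the original profile, and discard the normalisation and the parameters of Section~\ref{sec:structure}. Put
\[
m=N-n,\qquad D=N-t_1=m+t_2,\qquad k=n-D=t_1-m.
\]
All red degrees exceed $D$. In a layer with $j\ge k$, every vertex is therefore open, and only paid mass lies in $S$. So $k>0$, and we need only consider layers with $j<k$. From $N\ge\max\{2t_1,t_1+2t_2\}$ and Theorem~\ref{thm:structure},
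\[
k\le t_2\le m,\qquad2k\le t_1\le D,\qquad a_1\ge k.
\]

Let $\omega$ be the least value of $|W|$ over all blue cuts $(P,Q,W)$, with $\omega=\infty$ if there is none. If $\omega<k$, fix a cut which attains it, and put $e=t_1-|P|$ and $e'=t_1-|Q|$. Then
\begin{equation}\label{eq:cut}
e,e'>0,\qquad e+e'\le\omega,\qquad|P|,|Q|>D-k\ge m.
\end{equation}
For $z\in W$, let $x_P$ and $x_Q$ denote its red degrees into $P$ and $Q$. Both are positive, by the minimality of $\omega$.

In Section~\ref{sec:wideedges} we show that a wide edge yields a copy unless $\omega<k$, and that no vertex of a minimum cut is then well joined to both sides. Averaging over $W$ gives part (i). For part (ii), in Section~\ref{sec:three}, we place the hubs of class $2$ at two vertices whose neighbourhoods have a large union.

\subsection{Wide edges and cuts}\label{sec:wideedges}

\begin{lemma}\label{lem:nowide}
If $uv$ is a wide red edge then, for the prices given by some placement, there is a layer in which $u$ is closed and $|N(u)\cap Y|<j$.
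\end{lemma}

\begin{proof}
Merge the hubs $h_i$ and place them at $u$, with $c$ at $v$. One of $u$ and $v$ is open in layer $0$. If $u$ is, the greedy assignment always saves $a_1\ge k$. So $v$ is open in all layers. Apply root moves to all non-leaf $a$-shrubs. When $u$ is open, the saving is at least $b_2+\min\{a_1,a_2\}\ge k$. When $u$ is closed, it is at least $b_2+\min\{a_2,|N(u)\cap Y|\}$. Since $a_2+b_2\ge k$ and some layer is not satisfied, the lemma follows.
\end{proof}

If a vertex $u$ has no red neighbour in $X\cap O$, then either $N(u)\subset Y$, or $N(u)\cap X$ and $O$ are the sides of a blue cut. As $|O|=m+j$ and $d(u)>D$, in both cases
\begin{equation}\label{eq:cap}
|N(u)\cap Y|\ge j-(k-\omega)_+.
\end{equation}
This applies to every closed vertex. So by Lemma~\ref{lem:nowide}, if $\omega\ge k$ then no red edge is wide.

\begin{lemma}\label{lem:z}
If $\omega<k$, then no $z\in W$ satisfies both
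\[
\max\{x_P,x_Q\}\ge k\qquad\text{and}\qquad x_P+x_Q+\min\{x_P,x_Q\}+\omega\ge n.
\]
\end{lemma}

\begin{proof}
Suppose that $z$ does. If $x_P\ge k$, then every red edge from $z$ to $Q$ is wide, and symmetrically if $x_Q\ge k$. Take the layer given by Lemma~\ref{lem:nowide} with $u=z$. The set $X$ cannot meet both $P$ and $Q$, as then $|S|>2D-\omega>n$. By symmetry, assume that $Q\subset Y$.

Let $A=N(z)\cap P\cap X$. This is non-empty, since $|N(z)\cap Y|<k$. The vertices outside $A$ with a red neighbour in $A$ separate $A$ from $O$, so they have size at least $\omega$. They lie in $S\setminus Q$. Hence
\[
|S|\ge|A|+\omega+x_Q,\qquad|N(z)\cap Y|\ge x_P-|A|+x_Q.
\]
Adding these gives $|N(z)\cap Y|\ge n-|S|=j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}(i)]
It suffices to show that $\omega\ge k$, so suppose not. We have $N-2t_1=t_2-k$, so the hypothesis gives $k\le13t_2/16$ and hence $3k^2\le2t_2^2$.

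Each vertex of $P$ has red degree greater than $D-|P|$ into $W$, and similarly for $Q$. By averaging, some $z\in W$ has
\[
\frac{x_P}{|P|}+\frac{x_Q}{|Q|}\ge\frac{2D-|P|-|Q|}{\omega}=1+\frac{t_2-k}{\omega}\ge\frac{t_2}{k}=:1+\gamma.
\]
Since $|P|,|Q|\ge t_2$ and $|P|+|Q|\ge N-k\ge3t_2$, we have $1/|P|+1/|Q|\le3/(2t_2)$. Thus $\max\{x_P,x_Q\}\ge2t_2^2/(3k)\ge k$.

Next, $|P|<t_1\le2m<2|Q|$, so $x_P+2x_Q\ge|P|+2\gamma|Q|$. Therefore
\[
x_P+2x_Q+\omega\ge N-(1-2\gamma)|Q|\ge\min\{N,D+2\gamma t_1\}\ge n.
\]
Here we used $t_1\ge t_2+k$, which gives $2\gamma t_1\ge2(t_2^2-k^2)/k\ge k$. The same bound holds with $P$ and $Q$ exchanged. This contradicts Lemma~\ref{lem:z}.
\end{proof}

Let $\sigma$ now denote all the class $1$ mass which is not at level $1$.

\begin{lemma}\label{lem:omega}
We have $\omega\ge\min\{k,\sigma\}$, and \eqref{eq:cap} holds for every vertex $u$ in every layer with $j<k$.
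\end{lemma}

\begin{proof}
Suppose that $\omega<\min\{k,\sigma\}$. Try to find a blue copy with $c$ in $P$ and the hubs $h_i$ in $Q$. Send class $2$ to $Q$ and class $1$ to $P$, except that an $e/\sigma$-fraction of all shrubs sends its class $1$ mass outside level $1$ to $W$. For this we need a flow of value $e$ along blue edges from $Q$ to $W$, in which $y\in Q$ has capacity $\sigma|y|/t_2$ and $z\in W$ has capacity $|z|$.

There is no such flow, so the blue edges between $Q$ and $W$ are covered by sets $Q'\subset Q$ and $W'\subset W$ with $\sigma|Q'|/t_2+|W'|<e$. The same holds for $P$, with $e'$ in place of $e$. By \eqref{eq:cut}, some $z\in W$ avoids both covers. It has
\[
x_P+x_Q\ge N-\omega-t_2(e+e')/\sigma\ge n-\omega>2k,
\]
contrary to Lemma~\ref{lem:z}.

For the second statement, it remains to consider a vertex $u$ with a red neighbour $x\in X\cap O$. Suppose that $|N(u)\cap Y|<j$. If $\omega\ge k$, then $ux$ is not wide, so $|N(u)\cap N(x)|>2D-n\ge k$. This is impossible, as $N(x)\subset Y$.

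So $\omega<k$. We have $|X|>D-j$ and $|O|=m+j$, while $X\cup O\subset\Nb(x)$ has size less than $t_1\le D$. Thus the blue clique $I=X\cap O$ has size greater than $m$. But all blue degrees are less than $t_1$. Hence $|I\setminus Q|<e'$ if $I$ meets $P$, and $|I\setminus P|<e$ if $I$ meets $Q$. In every case $|I|\le\omega<m$, a contradiction.
\end{proof}

\subsection{Hubs of degree at most \texorpdfstring{$N-n$}{N-n}}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}(ii)]
Suppose that each $h_i$ has degree at most $m$. By merging hubs, or adding an empty one, we may assume that either there are exactly two hubs of class $2$, or there are three and any two of them have total degree greater than $m$.

We use full moves in the following way. A far family is moved as in Section~\ref{sec:moves}. A near family with hub at $u$ keeps level $1$ at $x_u$. Its levels $2$ and $3$ are then treated as the near and far sides of a family with hub at $x_u$, to which full moves apply because $r_2\le r_3$. We say that a hub is \emph{mobile} if both of its non-leaf families are treated like this.

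For a hub $g$, let $E_g$ be the sum of the mass at level $2$ of its far family and the mass at level $3$ of its near family. Let $\lambda_g$ be the mass at level $1$ of its leaf and near families. For each class, the mass of that class at $g$ which is not counted by $\lambda_g$ is at most $E_g$. The mass $\lambda_g$ is saved whenever $g$ is placed at an open vertex. Let $E$ be the sum of $E_g$ over the mobile hubs. By \ref{M2}, \ref{M3} and Lemma~\ref{lem:omega}, the mobile hubs save in addition at least
\begin{equation}\label{eq:mobile}
\min\{E,\ j-(k-\omega)_+\}.
\end{equation}

For a fixed vertex $u_1$, the average of $|\Nb(u_1)\cap\Nb(u_2)|$ over $u_2$ is at most $t_1^2/N\le t_1/2\le m$. So we can choose $u_1,u_2$ with $|N(u_1)\cup N(u_2)|\ge n$, and one of them is open in every layer. Since $D\ge N/2$, they have a common red neighbour $v$. The two sizes $|\Nb(v)\cap\Nb(u_i)|$ sum to at most $t_1+m$. So we may label $u_1,u_2$ such that
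\begin{equation}\label{eq:half}
|\Nb(v)\cap\Nb(u_1)|\le m+k/2.
\end{equation}

\noindent\textbf{Case I.} There are two hubs of class $2$. Place $h_1,c,h_2$ at $u_1,v,u_2$, and let $u_i$ be open in layer $0$. Keep the shrubs at $h_i$ greedy, so that they always save their class $1$ mass $\mu$. Make the other two hubs mobile. The other hub of class $2$ has degree at most $m=t_1-k$. Hence $E\ge k-\mu$ and $\mu\ge k-\sigma$. By Lemma~\ref{lem:omega}, $\mu\ge(k-\omega)_+$. So $\mu$ and \eqref{eq:mobile} add up to at least $j$, and all layers are satisfied.

\smallskip
\noindent\textbf{Case II.} There are three hubs of class $2$, and $\omega\ge k$. Let $h_2$ be the one of largest degree, and merge the others into $h_1$. Their degrees exceed $m/2$ and $m$, respectively. Place $h_1,c,h_2$ at $u_1,v,u_2$, and make all three mobile. By \eqref{eq:mobile}, it suffices to find in each layer a hub $g$ at an open vertex with $\lambda_g+E_g\ge j$. If $u_1$ is open, we have $\lambda_{h_1}+E_{h_1}>m\ge k$. If $v$ is open, we have $\lambda_c+E\ge t_2\ge k$, which serves equally well. If both are closed, then $u_2$ is open, and \eqref{eq:half} gives $j\le k/2<\lambda_{h_2}+E_{h_2}$.

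\smallskip
\noindent\textbf{Case III.} There are three hubs of class $2$, and $\omega<k$. Let $h_2$ be the one with the largest total mass $\mu$, and merge the others into $h_1$. Then $\mu>m/2\ge k/2$ and $\mu+b\ge n/3\ge k$. Take any $z\in W$, and assume by symmetry that $x_P\ge x_Q$. Then $x_P\ge(D-\omega)/2\ge k/2$. Place $c$ at $z$, and place $h_1$ and $h_2$ at red neighbours $u\in Q$ and $u'\in P$ of $z$. Keep the shrubs at $h_1$ greedy, so that they save more than $m\ge k$ whenever $u$ is open.

We may assume that $u$ is closed in layer $0$, since otherwise the greedy assignment satisfies all layers. Whenever $u$ is closed, $O\cup P\subset\Nb(u)$, so $|O\setminus P|<e$. Thus $|O_0\cap P|>m-e\ge e'$, and every vertex of $P$ has a red neighbour in $O_0\cap P$. So we can put all the mass at $h_2$ in $O_0$.

Let $y$ be the cheapest vertex of $N(z)\cap P$. If $y\in O$ in some layer with $j<k$, root the $b$-shrubs at $y$ and continue in $O_0\cap P$. Otherwise keep them greedy. In both cases the layers with $j\ge k$ are satisfied. Consider a layer with $j<k$ in which $u$ is closed. If $y\in O$, the saving is at least $\mu+b\ge k$. If $y\in S$, then
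\[
m+j=|O|<|P|-x_P+e=t_1-x_P,
\]
so $j<k-x_P\le k/2<\mu$.

In each case all layers are satisfied, which contradicts Lemma~\ref{lem:prices}.
\end{proof}

\end{document}
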